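\documentclass{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Exact modified gravity from the fluctuating part of the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Einstein action is averaged, to all orders in the amplitude, over a metric whose quantum part is a random local function of the classical fields. For a quantum part built from the curvature, all attainable graviton propagators are found, and none has a simple pole at a real nonzero mass. For a quantum part built from a scalar field and its timelike gradient, the averaged theory is obtained in closed form, and it is free of the Ostrogradsky mode exactly when one variance vanishes. On compact ranges of the field and its gradient, the theories satisfying this condition are precisely the quadratic degenerate scalar-tensor theories of class Ia with stable tensor modes.
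\end{abstract}

\maketitle

\section{Introduction}

The Einstein action is nonlinear, so its average over a fluctuating metric differs from the action of the average metric. Dzhunushaliev, Folomeev, Kleihaus, and Kunz \cite{DFKK1} proposed to read this difference as a modification of gravity. Working within Heisenberg's nonperturbative quantization \cite{heis}, they split the metric into a classical part $g$ and a quantum part $\widehat g$ with mean value $K_{\mu\nu}$. At first order in $K_{\mu\nu}$ they found the couplings $G_{\mu\nu}K^{\mu\nu}$ and $T_{\mu\nu}K^{\mu\nu}$. They later included the second order and interpreted the result as gravity of the $F(R)$ type \cite{DFKK2}. The first-order Lagrangian has been applied to cosmology \cite{Yang,Liu} and to black holes \cite{YangBH,Shermatova}. To our knowledge, the expansion has not been carried beyond the second order, and it has not been determined which theories the method can produce or which of them are free of ghosts.

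Here we answer these questions without expanding in $\widehat g$. We extend the assumptions of Refs.~\cite{DFKK1,DFKK2} to all Green's functions. The averaged action is then a weighted sum of Einstein actions, and the positivity of the weights strongly restricts it. When $\widehat g$ depends on the curvature alone, positivity excludes ordinary massive particles in flat space. When the dependence is algebraic, it also excludes every nonlinear $F(R)$ theory. When $\widehat g$ depends on a scalar field and its gradient, we compute the full nonlinear action and find the necessary and sufficient condition for the absence of the Ostrogradsky mode. Our main result is the converse: every quadratic degenerate higher-order scalar-tensor (DHOST) theory of class Ia with stable tensor modes is an exact average of Einstein gravity with a free scalar field. On a compact range of the field and its gradient, eight configurations of the metric suffice.

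Class Ia \cite{LN,BLN,CKT} contains most of the scalar-tensor models used to describe inflation and dark energy. These include Brans-Dicke and $F(R)$ gravity, $k$-essence, and the Horndeski and beyond-Horndeski theories up to the quartic Lagrangian \cite{Horndeski,GLPV}.

\section{Nonperturbative averaging technique}

We use the signature $(-+++)$, set $c=1$ and $\varkappa=8\pi G$, and write $\simeq$ for equality up to a total derivative. The action is
\begin{equation}
 S[\mathcal G]=\frac{1}{2\varkappa}\int d^4x\sqrt{-\mathcal G}\,R(\mathcal G)+S_m[\mathcal G],
 \qquad
 \mathcal G_{\mu\nu}=g_{\mu\nu}+\widehat g_{\mu\nu}.
\label{action}
\end{equation}
In Heisenberg's approach the operator equations $\delta S/\delta\mathcal G_{\mu\nu}=0$ are multiplied by products of metric operators and averaged in a state $|Q\rangle$. This gives an infinite hierarchy for the Green's functions. As in Refs.~\cite{DFKK1,DFKK2}, we replace the hierarchy by an assumption about the Green's functions, and take $\langle S\rangle$ as the action for the classical fields. Our assumptions are these:
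\begin{itemize}
\item There is a probability measure $\mu$, independent of the classical fields, such that for every $m$
\begin{equation}
 \langle Q|\mathcal G(x_1)\cdots\mathcal G(x_m)|Q\rangle
 =\int d\mu(\xi)\,\mathcal G_\xi(x_1)\cdots\mathcal G_\xi(x_m).
\label{closure}
\end{equation}
One may regard $\mathcal G(x)$ as multiplication operators on $L^2(\mu)$ and $|Q\rangle$ as the constant function. There is then no ordering ambiguity.
\item Each configuration $\mathcal G_\xi$ is a Lorentzian metric, constructed smoothly, locally, and covariantly from the classical fields.
\item The label $\xi$ runs over a compact set, which may be finite, and $\mathcal G_\xi$ and its derivatives are continuous in $\xi$. Averaging therefore commutes with differentiation. Statements about all $\xi$ are meant up to a set of measure zero.
\end{itemize}
The averaged action is
\begin{equation}
 \langle S\rangle=\int d\mu(\xi)\,S[\mathcal G_\xi].
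\label{average}
\end{equation}

The term of Eq.~\eqref{average} linear in $\widehat g$ is the correction found in Ref.~\cite{DFKK1}, with $K_{\mu\nu}=\langle\widehat g_{\mu\nu}\rangle$. The factorized two-point function $P_{\mu\nu}(x_1)P_{\rho\sigma}(x_2)$ assumed in Ref.~\cite{DFKK2} is the covariance of two equally probable configurations $\widehat g=K\pm P$. Both earlier models are thus truncations of Eq.~\eqref{average}.

For a single configuration we have $\langle S\rangle=S[g+K]$, which is Einstein gravity after a substitution of variables. This reflects the familiar fact that a first-order correction proportional to the field equations can be absorbed in a redefinition of the metric \cite{tHV}. A modification that survives such a redefinition must come from the spread of the configurations.

\section{Quantum metric depending on the curvature}
\label{curv}

Let $\widehat g_{\mu\nu}$ be a smooth function of $g_{\mu\nu}$, the Riemann tensor, and its covariant derivatives up to some fixed order. We require $\widehat g_{\mu\nu}=0$ in flat space. A constant factor multiplying $\mathcal G_\xi$ could be allowed, since in the gravitational action it only changes $\mu$ and $\varkappa$. The choices in Ref.~\cite{DFKK1} that are singular at $R=0$ are not covered.

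Put $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$. The contracted Bianchi identities reduce any two-index expression linear in the Riemann tensor to one in the Ricci tensor. Hence
\begin{equation}
 \widehat g_{\mu\nu}=\alpha(z)R_{\mu\nu}+\eta_{\mu\nu}\,\beta(z)R
 +\partial_\mu\partial_\nu\,\zeta(z)R+O(h^2),
 \qquad z=-\Box ,
\label{linear}
\end{equation}
where $\alpha$, $\beta$, $\zeta$ are real polynomials depending on $\xi$. In momentum space $z=k^2$. For $k^2\neq0$ we may write $h_{\mu\nu}=h^{TT}_{\mu\nu}+\psi\eta_{\mu\nu}$ up to a gauge transformation, with $h^{TT}$ transverse and traceless in four dimensions. The linearized curvatures are
\begin{equation}
 R_{\mu\nu}=\tfrac12 z\,h^{TT}_{\mu\nu}+\tfrac12\eta_{\mu\nu}z\psi-\partial_\mu\partial_\nu\psi,
 \qquad R=3z\psi .
\end{equation}
Up to a gauge transformation we therefore have, at first order in $h$,
\begin{equation}
 \mathcal G_{\mu\nu}-\eta_{\mu\nu}=P_2\,h^{TT}_{\mu\nu}+\eta_{\mu\nu}P_0\,\psi,
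 \qquad
 P_2=1+\tfrac12 z\alpha,\qquad P_0=P_2+3z\beta .
\label{P}
\end{equation}
Flat space is a stationary point of the Einstein action, so the $O(h^2)$ part of Eq.~\eqref{linear} does not enter the quadratic action. We insert Eq.~\eqref{P} into the Fierz-Pauli action and average:
\begin{equation}
 2\varkappa\langle S\rangle^{(2)}=\int d^4x\left[
 -\tfrac14 h^{TT}_{\mu\nu}\,z\Pi_2(z)\,h^{TT\mu\nu}+\tfrac32\psi\,z\Pi_0(z)\,\psi\right],
 \qquad
 \Pi_s=\langle P_s^2\rangle .
\label{quadratic}
\end{equation}
This is exact in $\alpha$ and $\beta$. The spin-$s$ part of the propagator equals the Einstein one divided by $\Pi_s$. Clearly $\Pi_s(0)=1$, and $\Pi_s\geq0$ for real $z$.

There is no other restriction. Let $\Pi_s$ be a real polynomial with these two properties. Its real roots have even multiplicity and its other roots form conjugate pairs. Thus $\Pi_s=|B_s|^2$ on the real axis, where $B_s=\prod_j(1-z/z_j)$ contains half of the roots. Take two equally probable configurations with
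\begin{equation}
 P_s^\pm=\operatorname{Re}B_s\pm\operatorname{Im}B_s .
\end{equation}
Then $\langle P_s^2\rangle=\Pi_s$. Since $P_s^\pm(0)=1$, Eq.~\eqref{P} gives polynomials $\alpha^\pm$ and $\beta^\pm$. Equation~\eqref{linear} with $\zeta=0$ and a covariant $\Box$ then defines the two configurations near flat space. We have proved the following.

\medskip\noindent
\textbf{Result 1.} \emph{A pair of real polynomials $\Pi_2,\Pi_0$ arises from a curvature-dependent quantum part if and only if $\Pi_s(0)=1$ and $\Pi_s\geq0$ on the real axis. Every pole of the propagator at $k^2\neq0$ is therefore complex or of even order.}
\medskip

A weak conserved source couples through $\frac12T^{\mu\nu}\langle\mathcal G_{\mu\nu}-\eta_{\mu\nu}\rangle$. By Eqs.~\eqref{P} and \eqref{quadratic}, the spin-$s$ part of the exchange between two such sources is the Einstein one multiplied by
\begin{equation}
 \Gamma_s(k^2)=\frac{\langle P_s\rangle^2}{\langle P_s^2\rangle},
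 \qquad 0\leq\Gamma_s\leq1 .
\label{Gamma}
\end{equation}
The bound is the Cauchy-Schwarz inequality. We have $\Gamma_s\equiv1$ exactly when $P_s$ does not fluctuate.

\subsection{The case $\widehat g_{\mu\nu}=\alpha R_{\mu\nu}$}

Let $\alpha$ be a random constant with mean $\alpha_0$ and variance $L^4$. Then
\begin{equation}
 \Pi_2=\Pi_0=\left(1+\tfrac12\alpha_0z\right)^2+\tfrac14L^4z^2 .
\end{equation}
The first-order truncation keeps only $1+\alpha_0z$ and so has a simple real pole. The exact theory has instead the poles $k^2=-2/(\alpha_0\pm iL^2)$.

For $\alpha_0=0$ the first-order correction vanishes, but Eq.~\eqref{Gamma} gives
\begin{equation}
 \frac{\Gamma_s}{k^2}=\frac1{k^2}-\operatorname{Re}\frac{1}{k^2+2i/L^2}.
\end{equation}
The potential of a point mass is then
\begin{equation}
 \Phi(r)=-\frac{GM}{r}\left(1-e^{-r/L}\cos\frac rL\right).
\label{potential}
\end{equation}
It is finite at $r=0$, and the length over which it is smoothed is set by the variance.

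\subsection{The case of algebraic dependence on the curvature}

Suppose that $\mathcal G_\xi$ contains no derivatives of the Riemann tensor, as in Refs.~\cite{DFKK1,DFKK2}. Let it be smooth near the constant-curvature spaces with $R$ in an open interval $I\ni0$. We ask whether the averaged gravitational action can have the field equations of $\int\sqrt{-g}\,F(R)/2\varkappa$ there, with $F$ smooth.

Lorentz invariance gives
\begin{equation}
 \mathcal G_{\mu\nu}=\Omega^2(R)\left[g_{\mu\nu}
 +\alpha(R)\left(R_{\mu\nu}-\tfrac14Rg_{\mu\nu}\right)\right]+\cdots,
 \qquad \Omega(0)=1,
\label{algebraic}
\end{equation}
where the dots are at least quadratic in the Weyl and traceless Ricci tensors. Consider the second variation of $\langle S\rangle$ about a constant-curvature space. The terms containing $\delta^2\mathcal G$ have at most four derivatives. The terms with six derivatives come only from the Fierz-Pauli operator acting on the two-derivative part of $\delta\mathcal G$. This part is $\Omega^2$ times an expression of the form \eqref{linear}, with $\beta=2\Omega'/\Omega-\alpha/4$ and $\zeta=0$. By Eq.~\eqref{quadratic}, the six-derivative terms of spin 2 and spin 0 are nonzero multiples of
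\begin{equation}
 \left\langle\Omega^2\alpha^2\right\rangle
 \qquad\text{and}\qquad
 \left\langle\Omega^2\left(\frac{6\Omega'}{\Omega}-\frac\alpha4\right)^2\right\rangle ,
\end{equation}
respectively. The $F(R)$ equations are of fourth order, so both averages must vanish for all $R\in I$. Every configuration then has $\alpha=0$ and $\Omega'=0$, and hence $\Omega=1$.

It follows that $\widehat g$ and its first variation vanish on these spaces. The first variation of $\langle S\rangle$ there is that of the Einstein action, which requires $RF'-2F=-R$. The smooth solutions are $F=R+\tfrac12F''(0)R^2$. They have $\Pi_0=1+3F''(0)z$, which changes sign unless $F''(0)=0$. Using Result 1, we arrive at the following conclusion.

\medskip\noindent
\textbf{Result 2.} \emph{If the quantum part depends algebraically on the curvature, the only $F(R)$ theory that the averaged action can equal on $I$ is $F=R$.}
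\medskip

The term $F\,\Box F$ in Eq.~(22) of Ref.~\cite{DFKK2} is an instance of the six-derivative terms found above. Result 2 shows that no choice of the higher Green's functions in Eq.~\eqref{closure} can remove such terms and leave a nonlinear $F(R)$ theory.

\section{Quantum metric depending on a scalar field}
\label{scalar}

We now include a scalar field with timelike gradient $\phi_\mu=\nabla_\mu\phi$,
\begin{equation}
 2\varkappa\mathcal L=\sqrt{-\mathcal G}\left[R(\mathcal G)
 -\lambda\,\mathcal G^{\mu\nu}\phi_\mu\phi_\nu-\mathcal V(\phi)\right].
\label{EKG}
\end{equation}
The constant $\lambda\geq0$ fixes the normalization of $\phi$; for $\lambda>0$ the canonical field is $\sqrt{\lambda/\varkappa}\,\phi$. We let $\mathcal G_\xi$ depend on $g_{\mu\nu}$, $\phi$, and $\phi_\mu$. Covariance then forces the disformal form \cite{Bekenstein}, a combination of $g_{\mu\nu}$ and $\phi_\mu\phi_\nu$. We require $\phi_\mu$ to be timelike in each configuration and write
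\begin{equation}
 \mathcal G_{\mu\nu}=a^2g_{\mu\nu}+(a^2N^2-n^2)\phi_\mu\phi_\nu,
 \qquad
 X=g^{\mu\nu}\phi_\mu\phi_\nu=-\frac1{N^2}.
\label{disformal}
\end{equation}
Here $a_\xi(\phi,N)$ and $n_\xi(\phi,N)$ are arbitrary smooth positive functions on a rectangle in the $(\phi,N)$ plane. The choice $K_{\mu\nu}=\alpha(x)g_{\mu\nu}$ of Ref.~\cite{Liu}, with $\alpha$ a scalar field, is a special case.

Take $\phi$ as the time coordinate. Then $g$ has lapse $N$, shift $N^i$, and spatial metric $\gamma_{ij}$, while $\mathcal G$ has lapse $n$, the same shift, and spatial metric $a^2\gamma_{ij}$. Let $D_i$ and $R^{(3)}$ be the covariant derivative and scalar curvature of $\gamma_{ij}$. A dot on a scalar denotes $\partial_t-N^i\partial_i$, and subscripts $\phi$ and $N$ denote partial derivatives. We define
\begin{equation}
 \tfrac12\left(\partial_t\gamma_{ij}-D_iN_j-D_jN_i\right)=\Sigma_{ij}+\theta\gamma_{ij},
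 \qquad \gamma^{ij}\Sigma_{ij}=0,\qquad \Sigma^2=\Sigma_{ij}\Sigma^{ij},
\end{equation}
and, for each configuration,
\begin{equation}
 w=\frac{a^3}{n},\qquad v=an,\qquad p=\frac{a_N}{a},\qquad q=\frac{a_\phi}{a}.
\end{equation}

The extrinsic curvature and the spatial scalar curvature of $\mathcal G$ are
\begin{equation}
 \mathcal K^i{}_j=\frac1n\left[\Sigma^i{}_j+(\theta+p\dot N+q)\delta^i_j\right],
 \qquad
 \mathcal R=\frac1{a^2}\left[R^{(3)}-4D^2\ln a-2(D\ln a)^2\right].
\end{equation}
We substitute them into $\sqrt{-\mathcal G}R\simeq na^3\sqrt\gamma\,(\mathcal K^i{}_j\mathcal K^j{}_i-\mathcal K^2+\mathcal R)$ and integrate the Laplacian by parts. Since $D_i\ln a=pD_iN$ and $D_iv=v_ND_iN$, this gives
\begin{equation}
 \sqrt{-\mathcal G}R\simeq\sqrt\gamma\left\{w\left[\Sigma^2-6(\theta+p\dot N+q)^2\right]
 +vR^{(3)}+(4pv_N-2p^2v)(DN)^2\right\}.
\label{single}
\end{equation}
The kinetic term of $\phi$ in Eq.~\eqref{EKG} equals $\lambda w\sqrt\gamma$.

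To average, we introduce
\begin{equation}
 W=\langle w\rangle,\qquad V=\langle v\rangle,\qquad
 \overline y=\frac{\langle wy\rangle}{W},\qquad
 \operatorname{Var}y=\overline{y^2}-\overline y^{\,2}.
\end{equation}
Because $w>0$, the bar is again an average over a probability measure. The exact averaged Lagrangian is
\begin{equation}
\begin{split}
 2\varkappa\langle\mathcal L\rangle\simeq\sqrt\gamma\,\Big\{&
 W\left[\Sigma^2-6(\theta+\overline p\dot N+\overline q)^2
 -6\operatorname{Var}(p\dot N+q)+\lambda\right]\\
 &+VR^{(3)}+\left\langle4pv_N-2p^2v\right\rangle(DN)^2-\langle na^3\rangle\mathcal V\Big\}.
\end{split}
\label{exact}
\end{equation}

Other matter fields are treated in the same way. For a second scalar $\Psi$ with potential $\mathcal V_\Psi$, and for a Maxwell field $\mathcal F_{\mu\nu}$, we find
\begin{align}
 \langle\mathcal L_\Psi\rangle&=\sqrt\gamma\left[\tfrac12W\dot\Psi^2-\tfrac12V(D\Psi)^2
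 -\langle na^3\rangle\mathcal V_\Psi\right],
\label{matter}\\
 \langle\mathcal L_{em}\rangle&=\sqrt\gamma\left[
 \tfrac12\left\langle\frac{w}{a^2}\right\rangle\mathcal E_i\mathcal E^i
 -\tfrac14\left\langle\frac{v}{a^2}\right\rangle\mathcal F_{ij}\mathcal F^{ij}\right],
\label{maxwell}
\end{align}
where $\mathcal E_i=\mathcal F_{0i}-N^j\mathcal F_{ji}$. These are the exact nonminimal couplings. Comparing Eqs.~\eqref{exact} and \eqref{matter}, we see that $\Psi$ and the tensor modes have the same speed in every state, with square $V/(N^2W)$.

\subsection{Absence of the Ostrogradsky mode}

We compare Eq.~\eqref{exact} with the general scalar-tensor Lagrangian quadratic in $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$,
\begin{equation}
 2\varkappa\mathcal L=\sqrt{-g}\left[fR+f_0+f_1\Box\phi+\sum_{I=1}^5A_IL_I\right],
\label{HOST}
\end{equation}
whose coefficients are functions of $\phi$ and $X$. In our coordinates the five invariants are
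\begin{equation}
\begin{aligned}
 L_1&=\phi_{\mu\nu}\phi^{\mu\nu}=N^{-4}\big[\Sigma^2+3\theta^2-2(DN)^2+\dot N^2/N^2\big],\\
 L_2&=(\Box\phi)^2=N^{-4}(3\theta-\dot N/N)^2,\\
 L_3&=\phi^\mu\phi_{\mu\nu}\phi^\nu\,\Box\phi=N^{-7}\dot N(3\theta-\dot N/N),\\
 L_4&=\phi^\mu\phi_{\mu\nu}\phi^{\nu\rho}\phi_\rho=N^{-6}\big[(DN)^2-\dot N^2/N^2\big],\\
 L_5&=(\phi^\mu\phi_{\mu\nu}\phi^\nu)^2=N^{-10}\dot N^2 .
\end{aligned}
\end{equation}
They span the same space as $\Sigma^2$, $\theta^2$, $\theta\dot N$, $\dot N^2$, and $(DN)^2$. We also have, for any function $B(\phi,N)$,
\begin{gather}
 \sqrt{-g}\,fR\simeq\sqrt\gamma\left[\frac fN(\Sigma^2-6\theta^2)-\frac{6\theta\dot f}{N}
 +NfR^{(3)}+2f_N(DN)^2\right],
\label{fR}\\
 \sqrt{-g}\,f_1\Box\phi\simeq\sqrt\gamma\,\frac{\dot f_1}{N},
 \qquad
 \sqrt\gamma\left(B_\phi+B_N\dot N+3\theta B\right)\simeq0 .
\label{total}
\end{gather}
Up to total derivatives, the Lagrangians \eqref{HOST} are therefore the same as the Lagrangians
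\begin{equation}
 \sqrt\gamma\left[W\Sigma^2-6\left(W_1\theta^2+2W_2\theta\dot N+W_3\dot N^2\right)
 +VR^{(3)}+Y(DN)^2+U_1\theta+U_2\dot N+U_3\right]
\label{ADM}
\end{equation}
with arbitrary coefficients depending on $\phi$ and $N$. Here $V=Nf$ and $W=(f-XA_1)/N$. The tensor modes have neither ghost nor gradient instabilities when $W,V>0$, and in that case we call them stable.

A theory \eqref{HOST} carries an extra, Ostrogradsky, mode unless its kinetic matrix is degenerate \cite{LN}. We use two known facts, Eqs.~(2.17) and (2.15) of Ref.~\cite{LMNV}. For $W,V\neq0$ they read as follows:
\begin{itemize}
\item Every degenerate theory satisfies $W_1W_3=W_2^2$.
\item The degenerate theories of class Ia are those for which, with $p_0=W_2/W$,
\begin{equation}
 W_1=W,\qquad W_3=Wp_0^2,\qquad Y=4p_0V_N-2p_0^2V .
\label{Ia}
\end{equation}
\end{itemize}
The parameters of that reference are related to ours by $1+\alpha_L=W_1/W$, $1+\alpha_T=V/(N^2W)$, $1+\alpha_H=V_N/(NW)$, $\beta_1=-Np_0$, $\beta_2=-6N^2W_3/W$, and $\beta_3=Y/W$.

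In a class Ia theory we can solve the linear equation $U_2+B_N=p_0(U_1+3B)$ for $B$ and add the total derivative \eqref{total}. The terms linear in the velocities become proportional to $\theta+p_0\dot N$. Completing the square, we bring the theory to the form
\begin{equation}
 2\varkappa\mathcal L\simeq\sqrt\gamma\left\{W\left[\Sigma^2-6(\theta+p_0\dot N+q_0)^2\right]
 +VR^{(3)}+(4p_0V_N-2p_0^2V)(DN)^2-U\right\}.
\label{normal}
\end{equation}
Conversely, any five functions $W,V,p_0,q_0,U$ with $W,V\neq0$ define a theory of class Ia.

The averaged Lagrangian \eqref{exact} is of the form \eqref{ADM}, with $W_1=W$, $W_2=W\overline p$, and $W_3=W\overline{p^2}$. Thus
\begin{equation}
 W_1W_3-W_2^2=W^2\operatorname{Var}p ,
\end{equation}
and degeneracy requires $\operatorname{Var}p=0$. This means that $p$ is the same function for all $\xi$. Integrating in $N$, we obtain the equivalent condition
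\begin{equation}
 a_\xi=\Omega(\phi,N)\,e^{\chi_\xi(\phi)},
\label{factor}
\end{equation}
with $\Omega$ independent of $\xi$.

If Eq.~\eqref{factor} holds, $p$ can be taken out of the averages. Then $\langle4pv_N-2p^2v\rangle=4pV_N-2p^2V$, and all three conditions \eqref{Ia} are satisfied. The terms \eqref{matter} and \eqref{maxwell} contain neither derivatives of $g$ nor $\phi_{\mu\nu}$, so they do not affect the degeneracy. This establishes the following criterion.

\medskip\noindent
\textbf{Result 3.} \emph{The averaged theory \eqref{exact} is degenerate if and only if $\operatorname{Var}p=0$, that is, if and only if $a_\xi$ has the form \eqref{factor}. The fluctuations of $n_\xi$ are unrestricted. The theory is then of class Ia and has stable tensor modes. It is given by Eq.~\eqref{normal} with $p_0=p$, $q_0=\overline q$, and}
\begin{equation}
 U=W\left(6\operatorname{Var}q-\lambda\right)+\langle na^3\rangle\mathcal V .
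\label{U}
\end{equation}

\subsection{Reconstruction of the quantum state}
\label{converse}

We now start from an arbitrary theory \eqref{normal} with smooth coefficients and $W,V>0$ on a compact rectangle $\phi_1\leq\phi\leq\phi_2$, $0<N_1\leq N\leq N_2$. We set $\mathcal V=0$ and construct a state that produces this theory. By Eq.~\eqref{U}, the required variance of $q$ is
\begin{equation}
 \sigma^2=\frac{U+\lambda W}{6W}.
\label{sigma}
\end{equation}
Assume for the moment that $\sigma^2>0$ on the rectangle. Choose $\Omega>0$ with $\Omega_N/\Omega=p_0$, and put $b=q_0-\Omega_\phi/\Omega$. The construction has four steps.

\emph{Pairs of configurations.} The state will consist of $J$ pairs, each configuration having probability $1/(2J)$. Let $a$, $\omega$, $\nu$ be smooth positive functions with
\begin{equation}
 \omega\nu>a^4 .
\label{pair}
\end{equation}
Give both members of a pair the scale factor $a$, and give them the lapses
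\begin{equation}
 n_\pm=\frac{a^3}{J\omega(1\pm\delta)},
 \qquad
 \delta=\sqrt{1-\frac{a^4}{J^2\omega\nu}} .
\label{lapses}
\end{equation}
These are smooth and positive, since $0<\delta<1$. The pair contributes
\begin{equation}
 \frac1{2J}\sum_\pm\frac{a^3}{n_\pm}=\omega,
 \qquad
 \frac1{2J}\sum_\pm an_\pm=\frac{a^4}{J^2\omega(1-\delta^2)}=\nu
\end{equation}
to $\langle w\rangle$ and $\langle v\rangle$. Subject to Eq.~\eqref{pair}, we can therefore prescribe these two contributions freely.

\emph{The distribution of $q$.} We need finitely many constants $r_k$ and smooth functions $\rho_k(\phi,N)>0$, $k=1,2,\dots$, such that
\begin{equation}
 \sum_k\rho_k=1,\qquad \sum_k\rho_kr_k=b,\qquad \sum_k\rho_kr_k^2=b^2+\sigma^2 .
\label{moments}
\end{equation}
Take the $r_k$ equally spaced from $-r$ to $r$ with spacing $\Delta$, where $r^2>\max(b^2+\sigma^2)$ and $\Delta^2/4<\min\sigma^2$. Consider the convex polygon with vertices $(r_k,r_k^2)$. Its upper edge lies at height $r^2$, and its lower edges lie at most $\Delta^2/4$ above the parabola through the vertices. All points $(b,b^2+\sigma^2)$ are therefore interior to it.

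An interior point is a convex combination of all the vertices with strictly positive weights. Near any point of the rectangle we keep all but three of these weights fixed and solve Eqs.~\eqref{moments} for the remaining three. This gives a smooth positive local solution. Since the equations are linear in $\rho_k$, a partition of unity joins the local solutions into a global one.

\emph{The gravitational action.} For the $k$th pair we take
\begin{equation}
 a_k=\epsilon\,\Omega\,e^{r_k\phi},\qquad \omega_k=W\rho_k,\qquad \nu_k=V\rho_k .
\label{state}
\end{equation}
By compactness, Eq.~\eqref{pair} holds on the whole rectangle for a sufficiently small constant $\epsilon>0$. Then $\langle w\rangle=W$ and $\langle v\rangle=V$, and all configurations have $p=p_0$. In the barred average the value $q=\Omega_\phi/\Omega+r_k$ has weight $\rho_k$. Equations~\eqref{moments} thus give $\overline q=q_0$ and $\operatorname{Var}q=\sigma^2$. By Result 3 and Eq.~\eqref{sigma}, the averaged Lagrangian is the prescribed one.

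\emph{The electromagnetic action.} One more pair makes the Maxwell field couple minimally to $g$. The present coefficients in Eq.~\eqref{maxwell} are $e_1=\sum_k\omega_k/a_k^2$ and $e_2=\sum_k\nu_k/a_k^2$. Choose a constant $C$ so large that $C/N-e_1$ and $CN-e_2$ are positive and their product exceeds 1. For a constant $0<\tau<1$, add the pair
\begin{equation}
 a_0=\tau a_1,\qquad
 \omega_0=\frac{a_0^2}{1-\tau^2}\left(\frac CN-e_1\right),\qquad
 \nu_0=\frac{a_0^2}{1-\tau^2}\left(CN-e_2\right),
\end{equation}
and replace $\omega_1$, $\nu_1$ by $\omega_1-\omega_0$, $\nu_1-\nu_0$. The new pair satisfies Eq.~\eqref{pair}. Since $\omega_0,\nu_0=O(\tau^2)$, so does the modified pair 1 when $\tau$ is small. These two pairs have the same $p$ and $q$, so the gravitational action is unchanged. The first coefficient in Eq.~\eqref{maxwell} becomes $e_1+\omega_0(a_0^{-2}-a_1^{-2})=C/N$, and the second likewise becomes $CN$. This is the Maxwell Lagrangian of the metric $g$, with $C$ absorbed in the normalization of the vector potential.

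It remains to ensure that $\sigma^2>0$, which can be done in two ways. The first is to choose the normalization of the scalar field. Put $\lambda=3r^2$ and use only the three values $r_k=0,\pm r$. Equations~\eqref{moments} are solved by
\begin{equation}
 \rho_{\pm r}=\frac{b^2+\sigma^2\pm rb}{2r^2},
 \qquad
 \rho_{r_k=0}=1-\frac{b^2+\sigma^2}{r^2},
 \qquad
 \sigma^2=\frac{r^2}2+\frac{U}{6W}.
\end{equation}
As $r\to\infty$ these weights tend uniformly to $1/4$, $1/4$, and $1/2$. They are therefore positive for large $r$, and four pairs suffice in all.

The second way keeps $\lambda$ fixed. Adding the total derivative \eqref{total} with $B=-\ell\,(\phi-\phi_*)\Omega^3$ preserves the form \eqref{normal}, because $B_N=3p_0B$. At $\phi=\phi_*$ it replaces $U$ by $U+\ell\Omega^3$. For a large constant $\ell$ we then have $\sigma^2>0$ in a strip around $\phi_*$. This completes the proof of our main result.

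\medskip\noindent
\textbf{Result 4.} \emph{On a compact rectangle, every quadratic DHOST theory of class Ia with stable tensor modes, together with a minimally coupled Maxwell field, is the exact average of Einstein-Maxwell theory with a free massless scalar field. For all sufficiently large $\lambda$, eight equally probable configurations suffice. For any fixed $\lambda\geq0$, finitely many suffice if $U+\lambda W>0$, and this inequality can always be arranged near a given value of $\phi$.}
\medskip

Results 3 and 4 together show that the degenerate averaged theories are exactly the theories of class Ia with stable tensor modes. Some restriction on the range of $N$ is unavoidable. Indeed, $wv=a^4$ implies $WV\geq\langle a^2\rangle^2=\Omega^4\langle e^{2\chi}\rangle^2$, so $WV/\Omega^4$ cannot approach zero at fixed $\phi$.

We illustrate these results with three cases.

\subsection{The case $a=1$}

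Here only the lapse fluctuates, and the theory is degenerate for every distribution of $n$. We have $W=\langle1/n\rangle$ and $V=\langle n\rangle$. The same two averages give all the coefficients in Eqs.~\eqref{matter} and \eqref{maxwell}. Let $\tilde g$ be the metric with lapse $\tilde N=\sqrt{V/W}$, shift $N^i$, and spatial metric $\gamma_{ij}$, and let $\tilde K_{ij}$ be its extrinsic curvature. The total Lagrangian becomes
\begin{equation}
 \langle\mathcal L\rangle\simeq Z\sqrt{-\tilde g}\left[
 \frac{\tilde K_{ij}\tilde K^{ij}-\tilde K^2+R^{(3)}}{2\varkappa}+L_m(\tilde g)\right],
 \qquad
 Z=\sqrt{\langle n\rangle\langle1/n\rangle}\geq1,
\label{Z}
\end{equation}
where $L_m$ includes $\phi$, $\Psi$, and the Maxwell field. Light and gravitational waves have the same speed. The factor $Z(\phi,N)$ equals 1 only when $n$ does not fluctuate. For example, the two configurations $n=Ne^{\pm s(\phi,N)}$ give $\tilde g=g$ and $Z=\cosh s$.

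If $Z_N\neq0$, this theory is not Einstein gravity in disformal variables. By Eq.~\eqref{single}, any such rewriting of Einstein gravity has $\partial_N\ln(WV)=4p_0$, whereas here $WV=Z^2$ and $p_0=0$. The coupling in Eq.~\eqref{Z} therefore cannot be removed by a disformal redefinition of the metric.

\subsection{The case of a $\Lambda$-term}

For $\sqrt{-g}\,(R-2\Lambda)$ we have $W=1/N$, $V=N$, $p_0=q_0=0$, and $U=2\Lambda N$. Take $\lambda=0$ and $\mathcal V=0$, so that Eq.~\eqref{EKG} is the pure Einstein-Hilbert Lagrangian. Equation~\eqref{sigma} gives
\begin{equation}
 \Lambda=3\operatorname{Var}(q/N).
\label{Lambda}
\end{equation}
Any $\Lambda>0$ is thus obtained exactly, on any compact rectangle, without a bare cosmological constant. It is three times the variance of the expansion rate $q/N$ of the quantum scale factor. The $\Lambda$-term of Ref.~\cite{DFKK1} was a first-order result and required $K_{\mu\nu}\propto g_{\mu\nu}/R$. The present state does not involve the curvature and is regular at $R=0$.

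\subsection{The case of $F(R)$ gravity}

For $F'>0$ and $F''\neq0$ the theory is equivalent to $\sqrt{-g}\,[e^{2\phi}R-\mathcal U(\phi)]$, where $e^{2\phi}=F'$ and $\mathcal U=RF'-F$. Equation~\eqref{fR} gives
\begin{equation}
 W=\frac{e^{2\phi}}N,\qquad V=e^{2\phi}N,\qquad p_0=0,\qquad q_0=1,\qquad U=N\mathcal U-6W .
\end{equation}
Result 4 applies, so the theories excluded by Result 2 do arise once the quantum part depends on a scalar field. For $\lambda=6$ the potential is directly a variance, $\sigma^2=N^2e^{-2\phi}\mathcal U/6$. For example, the Starobinsky model $F=R+R^2/(6m^2)$ \cite{Starobinsky} corresponds, for $\phi\neq0$, to
\begin{equation}
 \operatorname{Var}q=m^2N^2\sinh^2\phi .
\end{equation}

\section{Discussion and conclusions}

We have replaced the first- and second-order Lagrangians of Refs.~\cite{DFKK1,DFKK2} by exact results. A quantum part built from the curvature gives precisely the propagators with nonnegative polynomials $\Pi_s$. A quantum part built from a scalar field gives the Lagrangian \eqref{exact}. Its degenerate cases, on compact rectangles, are precisely the class Ia theories with stable tensor modes.

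Several ingredients are known. Gravity with complex conjugate poles was proposed in Refs.~\cite{MS,Modesto}, and oscillating potentials like \eqref{potential} are familiar in such models \cite{AGS}. There the pole structure is postulated, while here it follows from positivity. The disformal transform of a single Einstein action was computed in Ref.~\cite{ZGB}. Two Einstein terms with specially related metrics are known to give particular Horndeski theories \cite{ZKM,bigravity}. It is also known that disformal transformations of Einstein gravity supply only two of the three functions in the quadratic part of class Ia \cite{LNR}. Fluctuations supply the third, as Eq.~\eqref{Z} shows, together with the lower-order terms. Effective metrics built from moments of the geometry, as in Eq.~\eqref{matter}, occur for test fields in quantum cosmology \cite{AKL}. Equation~\eqref{Lambda} is analogous to the variance of the expansion rate in Buchert's spatially averaged cosmology \cite{Buchert}. What we add is the exact classification of the averaged actions, the variance criterion for degeneracy, and the reconstruction of a state for every theory in the class.

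The results are exact within the averaging prescription \eqref{closure}--\eqref{average}, which remains an assumption, as its truncations were in the earlier work. Stationarity of $\langle S\rangle$ imposes certain weighted averages of the operator field equations. We have not shown that the states constructed here solve the whole Heisenberg hierarchy. The fluctuations used in Sec.~\ref{converse} are in general not small, and Sec.~\ref{scalar} applies only where the gradient of $\phi$ is timelike. Degeneracy removes the Ostrogradsky mode, but the stability of the remaining scalar mode must still be checked on each background.

Finally, Result 4 shows that the averaging procedure alone cannot single out one theory of class Ia or fix the size of $\Lambda$. That requires a dynamical determination of the state. Once a state of the form \eqref{disformal} is known, Eqs.~\eqref{exact}--\eqref{maxwell} give the corresponding theory with no further approximation.

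\end{document}
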